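\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,text={160mm,240mm},centering]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notat*}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}^M}
\newcommand{\Kb}{\overline{\mathcal{K}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
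\newcommand{\gf}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Algebraization of formal zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a proper scheme over a complete noetherian local ring, we determine exactly when every compatible system of zero-cycle classes on the thickenings of the special fiber, with coefficients in Milnor K-theory, is algebraizable. This is always the case if the residue field has a finite dimensional space of absolute differentials, for instance over $p$-adic rings. We apply the criterion to Chow groups of one-cycles, without assuming the Gersten conjecture, and to $K_0$ of relative surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complete noetherian local ring with maximal ideal $\m$ and residue field $k$. Let $X$ be a proper $A$-scheme and put $X_n:=X\times_A A/\m^n$. Fix integers $q\geq d\geq 1$ with $\dim X_1\leq d$, and let $\K_q$ be the improved Milnor K-sheaf of \cite{Ke10}. In view of Bloch's formula, $H^d(X_n,\K_q)$ plays the role of the Chow group of zero-cycles on $X_n$ with coefficients in $K^M_{q-d}$. The subject of this article is the map
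$$\res: H^d(X,\K_q)\longrightarrow \varprojlim_n H^d(X_n,\K_q).$$
We call the elements of the target \emph{formal classes}, and those in the image \emph{algebraizable}.

For $d=q=1$ this is the map $\Pic(X)\to\varprojlim\Pic(X_n)$, which is bijective by Grothendieck's existence theorem \cite[\S 5.1]{EGA3}. For general $q\geq d$, L\"uders \cite[Thm.~1.2]{Lu17} proves that each of the maps $H^d(X,\K_q)\to H^d(X_n,\K_q)$ is surjective when $X$ is smooth and projective over an excellent henselian discrete valuation ring. A second proof, for $q=d$ and special base rings, is given in \cite{Lu18}. These results were motivated by a conjecture of Kerz, Esnault and Wittenberg \cite[Sec.~10]{KEW16}, and are related to the surjectivity of the $p$-adic cycle class map proved by Saito and Sato \cite{SS14}. They show that $\res$ has dense image, but they do not algebraize a given formal class. In fact Bloch, Esnault and Kerz \cite[App.~B]{BEK14b} show that the analogous map $K_0(X)\to\varprojlim K_0(X_n)$ is not surjective for certain constant families of surfaces with $p_g>0$ over $\mathbb{C}[[t]]$.

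Our main theorem decides for every $A$, $X$ and $q\geq d$ whether all formal classes are algebraizable.

\begin{theorem}\label{main}
The map $\res$ is surjective if and only if at least one of the following conditions holds:
\begin{enumerate}
\item[(a)] $\dim_k\Omega^1_k<\infty$.
\item[(b)] The $A$-module $H^d(X,\Omega^i_{X/A})$ has finite length for all $0\leq i\leq q-2$.
\end{enumerate}
If neither holds, the image of $\res$ is dense and meagre for the inverse limit topology.
\end{theorem}

The scheme $X$ need not be flat, reduced or projective. Condition (a) holds if $k$ has characteristic $p$ and $[k:k^p]<\infty$, or if $k$ has finite transcendence degree over $\mathbb{Q}$. In particular every formal class over a $p$-adic ring is algebraizable. When $\res$ is not surjective, Corollary \ref{image} describes its image.

The first step is to free the theorem of \cite{Lu17} from its assumptions on the singularities and on the base.

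\begin{theorem}\label{finite}
Let $(A,I)$ be a henselian pair with $A/I$ noetherian, let $X$ be a proper $A$-scheme, and suppose that $Y:=X\times_A A/I$ has dimension at most $d$. Then $H^d(X,\K_q)\to H^d(Y,\K_q)$ is surjective for all $q\geq d\geq1$.
\end{theorem}

The bound $q\geq d$ is optimal (Example \ref{sharp}). We return to a complete local ring $A$ and state two applications of Theorem \ref{main}.

\begin{corollary}\label{chow}
Let $A$ be a complete discrete valuation ring with fraction field $K$, and let $X$ be smooth and proper of relative dimension $d$. For $q=d$ the map $\res$ factors through a natural surjection $H^d(X,\K_d)\to\CH_1(X)$. The induced map
$$\CH_1(X)\longrightarrow\varprojlim_n H^d(X_n,\K_d)$$
is surjective if and only if $\dim_k\Omega^1_k<\infty$ or $H^0(X_K,\Omega^j_{X_K/K})=0$ for all $j\geq2$.
\end{corollary}

The Gersten conjecture is not assumed here. The condition on forms is the one that occurs in the theorems of Mumford and Roitman on infinite dimensional Chow groups.

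\begin{corollary}\label{K0}
Suppose that $\dim X_1\leq 2$. Then $K_0(X)\to\varprojlim_n K_0(X_n)$ is surjective if and only if $\dim_k\Omega^1_k<\infty$ or $H^2(X,\O_X)$ has finite length.
\end{corollary}

We do not study the kernel of $\res$, which is the other half of the conjecture in \cite{KEW16}.

The proof runs as follows. In Section \ref{secsymbols} we show that the top local cohomology of $\K_q$ on any noetherian local ring is generated by classes attached to systems of parameters. The approximation argument there is modelled on those of Kato and Saito \cite{KS86} and of \cite{Lu17}. These classes lift to $X$, which gives Theorem \ref{finite}. In Section \ref{secforms} we show that their first order deformations generate the top cohomology of $\Omega^{q-1}$; for smooth schemes this point of view goes back to Green and Griffiths \cite{GG05} and is used in \cite{Lu18}. Under (a) or (b), finitely many of the classes account for all thickenings of high order at once. Deforming their equations, we solve for a given formal class by successive approximation. For the converse we extend the obstruction of \cite[App.~B]{BEK14b}, which compares absolute differential forms with their completion.

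\begin{notat*}
Cohomology is Zariski cohomology, and $K_0$ is the Grothendieck group of perfect complexes. Differential forms written without a base are taken over $\Z$.
\end{notat*}

\section{Symbols in local cohomology}\label{secsymbols}

For a local ring $R$ let $K^M_*(R)$ be its improved Milnor K-theory. We use the following facts from \cite{Ke10}, in particular from Proposition 10 and Theorem 13 there.
\begin{enumerate}
\item[(K1)] $K^M_*(R)$ is a graded commutative ring generated by $K^M_1(R)=R^\times$, and it commutes with filtered colimits. The group $K^M_2(R)$ is Quillen's $K_2(R)$. In particular $\{a,1-a\}=0$ and $\{a,-a\}=0$ whenever the entries are units.
\item[(K2)] If the residue field is infinite, $K^M_*(R)$ is the tensor algebra on $R^\times$ modulo the Steinberg relations. For a proper ideal $J$, the kernel of $K^M_q(R)\to K^M_q(R/J)$ is then generated by symbols with an entry in $1+J$.
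\end{enumerate}
Note that (K2) applies at every non-closed point of a scheme.

Let $\F$ be an abelian sheaf on a noetherian scheme $T$. We write $\dim\F\leq e$ if $\F_y=0$ whenever $\dim\overline{\{y\}}>e$. Such a sheaf is a filtered union of sheaves supported on closed subsets of dimension at most $e$. Grothendieck's vanishing theorem and the coniveau spectral sequence \cite[Ch.~IV]{Ha66} give:
\begin{enumerate}
\item[(C1)] If $\dim\F\leq e$, then $H^i(T,\F)=0$ and $H^i_x(T,\F)=0$ for $i>e$ and closed $x\in T$.
\item[(C2)] If $\dim T\leq e$, then $H^e(T,\F)$ is generated by the images of the groups $H^e_x(T,\F)=H^e_x(\Spec\O_{T,x},\F)$ with $\dim\O_{T,x}=e$.
\end{enumerate}

Let $T$ be any topological space with closed subsets $Z_1,\dots,Z_d$ and complements $U_1,\dots,U_d$. Put $Z=\bigcap Z_i$ and $U=\bigcap U_i$. The extensions $0\to\Z_{U_i}\to\Z_T\to\Z_{Z_i}\to0$ give morphisms $\theta_i:\Z_{Z_i}\to\Z_{U_i}[1]$ in the derived category. Composition with $\theta_1\otimes\dots\otimes\theta_d$ is a homomorphism
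$$\F(U)=\Hom(\Z_U,\F)\longrightarrow\Hom(\Z_Z,\F[d])=H^d_Z(T,\F),$$
which we call the \emph{\v{C}ech class}. It is natural in $\F$ and compatible with pullback. Up to sign it is an iterated boundary map.

For the rest of this section, $R$ is a noetherian local ring, $S=\Spec R$, and $x$ is the closed point of $S$.

\begin{definition}\label{elementary}
Let $q\geq d\geq1$ and $r=q-d+1$. Let $g_1,\dots,g_r,f_2,\dots,f_d\in R$, put $f_1=g_1\cdots g_r$, and suppose that $V(f_1,\dots,f_d)=\{x\}$. The \emph{elementary class}
$$[g_1,\dots,g_r\mid f_2,\dots,f_d]\in H^d_x(S,\K_q)$$
is the \v{C}ech class of $\{g_1,\dots,g_r,f_2,\dots,f_d\}$ with respect to $Z_i=V(f_i)$.
\end{definition}

\begin{proposition}\label{generation}
If $\dim R\leq d\leq q$ and $d\geq 1$, then $H^d_x(S,\K_q)$ is generated by elementary classes.
\end{proposition}

We need two lemmas. The first is a standard continuity property of symbols.

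\begin{lemma}\label{continuity}
Let $O$ be a local ring, let $a$ lie in its maximal ideal, and let $b_1,\dots,b_m\in O$. There is an element of $K^M_{m+1}(O)$ which maps to $\{1-ab_1\cdots b_m,b_1,\dots,b_m\}$ under every ring homomorphism from $O$ to a local ring in which all $b_i$ are units.
\end{lemma}

\begin{proof}
Put $a'=ab_2\cdots b_m$ and $b=b_1$. We claim that $\{1-a'b,b\}$ is a signed sum of symbols $\{1-a'c,u\}$ with $c\in O$ and $u\in O^\times$, independent of the homomorphism. The lemma then follows by induction on $m$, the case $m=0$ being trivial.

The claim is clear if $b\in O^\times$. Otherwise $v=(1-a'b)/(1-b)$ and $w=(a'-1)/(1-b)$ are units of $O$, and $1-v=bw$. Expanding $\{v,bw\}=0$ and using $\{1-b,b\}=\{1-b,b-1\}=0$, we get
$$\{1-a'b,b\}=-\{1-a',1-b\}-\{1-a'b,w\}.\qedhere$$
\end{proof}

Call $f\in R$ \emph{admissible} if it lies in no minimal prime. Let $Q=\prod_\eta R_\eta$, where $\eta$ runs over the minimal primes. This is the localization of $R$ at the admissible elements, so these generate $Q^\times$. For $q\geq1$ let $\E$ be the flasque sheaf
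$$\E(W)=\bigoplus_{\eta\in W}K^M_q(R_\eta).$$
The group $\E(S)$ is generated by symbols with entries in $Q^\times$, since the first entry can be taken to be $1$ in all factors but one. Hence it is generated by symbols with admissible entries. Let $\Kb$ be the image of $\K_q\to\E$, and let $\E'$ be the image of
$$\K_{q-1}\otimes_\Z Q^\times\to\E,\qquad\alpha\otimes f\mapsto\alpha\cdot\{f\}.$$
The formation of $\Kb$, $\E'$ and $\E$ commutes with localizing $R$ at a prime, and $\Kb\subset\E'\subset\E$.

\begin{lemma}\label{moving}
If $e=\dim R\geq2$, then $H^e_x(S,\E')=0$.
\end{lemma}

\begin{proof}
Let $U=S\setminus\{x\}$, so that $H^e_x(S,\E')=H^{e-1}(U,\E')$. By (C2) and induction it suffices to treat $e=2$. The sheaf $\E/\E'$ vanishes at the generic points, so on $U$ it is a direct sum of skyscraper sheaves. As $\E$ is flasque, we have to show that
$$\E(U)\longrightarrow\bigoplus_{\mathrm{ht}(y)=1}\E_y/\E'_y$$
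is surjective.

Fix $y$ and a symbol $\{g_1,\dots,g_q\}\in\E_y$ with admissible entries. Choose an admissible $t\in y$ and put $h=tg_1\cdots g_q$. Let $P$ be the finite set of height one primes containing $h$, and let $R_P$ be the semilocalization of $R$ at $P$. Since $R_P/h^2=\prod_{z\in P}R_z/h^2$, there is $g\in R_P$ with
$$g\equiv g_1 \bmod h^2R_y,\qquad g\equiv1\bmod h^2R_z\quad\text{for }z\in P\setminus\{y\}.$$
Then $g$ is a unit at the minimal primes of $R_P$. Extend it by $1$ at the other minimal primes to an element of $Q^\times$, and put $\beta=\{g,g_2,\dots,g_q\}\in\E(U)$.

At a height one prime $z\notin P$ the elements $g_2,\dots,g_q$ are units, so $\beta_z\in\E'_z$. For $z\in P\setminus\{y\}$ we have $\beta_z\in\Kb_z$ by Lemma \ref{continuity}. Finally $g/g_1\in1+hg_2\cdots g_qR_y$, so the same lemma gives $\beta_y-\{g_1,\dots,g_q\}\in\Kb_y$. Thus $\beta$ maps to the given symbol at $y$ and to zero elsewhere.
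\end{proof}

\begin{proof}[Proof of Proposition \ref{generation}]
By (C1) we may assume $\dim R=d$. If $d=1$, the \v{C}ech class makes $H^1_x(S,\K_q)$ a quotient of $\K_q(S\setminus\{x\})=\E(S)$. A symbol with admissible entries gives an elementary class, or zero if all its entries are units.

Let $d\geq2$ and put $\mathcal{C}=\E'/\Kb$. The kernel of $\K_q\to\Kb$ has dimension at most $d-1$, so $H^d_x(S,\K_q)=H^d_x(S,\Kb)$. By Lemma \ref{moving} the boundary map
$$\partial:H^{d-1}_x(S,\mathcal{C})\longrightarrow H^d_x(S,\Kb)$$
is surjective. For an admissible non-unit $f$, the map $\K_{q-1}\to\mathcal{C}$, $\alpha\mapsto\alpha\cdot\{f\}$, vanishes on $D(f)$. It therefore factors through $\mathcal{L}_f:=\K_{q-1}\otimes\Z_{V(f)}$. The resulting map $\bigoplus_f\mathcal{L}_f\to\mathcal{C}$ is surjective, and its kernel has dimension at most $d-1$. Hence $H^{d-1}_x(S,\mathcal{C})$ is generated by the images of the groups $H^{d-1}_x(S,\mathcal{L}_f)$.

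Fix $f$, and let $\mathcal{N}$ be the kernel of the surjection from $\mathcal{L}_f$ to the sheaf $\K_{q-1}$ of $\Spec R/f^2$. For $y\in V(f)\setminus\{x\}$ the stalk $\mathcal{N}_y$ is generated by symbols with an entry in $1+f^2R_y$, by (K2). These vanish in $\mathcal{C}_y$ by Lemma \ref{continuity}. So the image of $\mathcal{N}$ in $\mathcal{C}$ is supported at $x$. Since $d-1\geq1$, the map $H^{d-1}_x(S,\mathcal{N})\to H^{d-1}_x(S,\mathcal{C})$ is zero.

Now apply the induction hypothesis to $R/f^2$ and $(d-1,q-1)$, and lift the entries of the elementary classes to $R$. Modulo the image of $H^{d-1}_x(S,\mathcal{N})$, the group $H^{d-1}_x(S,\mathcal{L}_f)$ is then generated by the \v{C}ech classes on $V(f)$ of symbols
$$\alpha=\{g_1,\dots,g_r,f_2,\dots,f_{d-1}\},\qquad f_1=g_1\cdots g_r,\qquad V(f_1,\dots,f_{d-1},f)=\{x\}.$$
Put $W=D(f_1\cdots f_{d-1})$. The section $\alpha\cdot\{f\}\in\E'(W)$ defines a morphism from
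$$0\to\Z_{W\cap D(f)}\to\Z_W\to\Z_{W\cap V(f)}\to0\qquad\text{to}\qquad 0\to\Kb\to\E'\to\mathcal{C}\to0.$$
The first extension is the tensor product of $\Z_W$ with the extension attached to $V(f)$. Hence $\partial$ sends the \v{C}ech class of $\alpha$ to $\pm[g_1,\dots,g_r\mid f_2,\dots,f_{d-1},f]$.
\end{proof}

\section{Some lemmas on differential forms}\label{secforms}

The following map is well known for smooth algebras over $k[t]/t^n$ in characteristic zero and over $W_n(k)$ in odd characteristic, see \cite[Sec.~2]{BEK14b} and \cite[Sec.~12]{BEK14a}. We need it for arbitrary local rings.

\begin{lemma}\label{exp}
Let $R$ be a local ring with proper ideals $I,J$ such that $IJ=0$ and $J\subset I^2$. For $q\geq 1$ there is a unique homomorphism $\rho:J\otimes_R\Omega^{q-1}_R\to K^M_q(R)$ with
$$\rho(a\otimes\dlog u_2\wedge\dots\wedge\dlog u_q)=\{1+a,u_2,\dots,u_q\}.$$
\end{lemma}

\begin{proof}
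The forms $\dlog u$ generate $\Omega^1_R$, which gives uniqueness. The case $q=1$ is clear since $J^2=0$.

Let $q=2$. The Dennis--Stein symbols $\langle a,b\rangle\in K_2(R)$, defined for $1-ab\in R^\times$, satisfy
$$\langle a,b\rangle=-\langle b,a\rangle,\qquad\langle a,b\rangle+\langle a,c\rangle=\langle a,b+c-abc\rangle,\qquad\langle a,bc\rangle=\langle ab,c\rangle+\langle ac,b\rangle,$$
and $\langle a,u\rangle=\{1-au,u\}$ for a unit $u$ \cite[III.5.11]{We13}. Take $a\in J$. As $J^2=0$, the symbol $\langle a,b\rangle$ is additive in $a$. As $IJ=0$, it is additive in $b\in I$ and vanishes if $b$ is a product of two elements of $I$. So it vanishes for $b\in I^2$, and in particular for $b\in J$. Adding $\langle a,abc\rangle=0$ to the second relation shows that it is additive in $b\in R$. By the third relation, $a\otimes db\mapsto\langle-a,b\rangle$ is well defined on $J\otimes_R\Omega^1_R$, and this is $\rho$.

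For $q>2$ let $P=R\otimes_\Z R^\times$, which surjects onto $\Omega^1_R$. The formula defines a homomorphism on
$$J\otimes_\Z(R^\times)^{\otimes(q-1)}=J\otimes_RP\otimes_R\dots\otimes_RP.$$
By the case $q=2$ and graded commutativity, it kills the kernel of $P\to\Omega^1_R$ in each factor. It is alternating, because symbols are antisymmetric and $\{1+a,u,u\}=\{1+a,-1\}\cdot\{u\}$, where $\{1+a,-1\}=\rho(a\otimes\dlog(-1))=0$.
\end{proof}

Let $R$ be a noetherian local ring of dimension $d\geq1$ with closed point $x$, and let $N$ be an $R$-module. For a system of parameters $f_1,\dots,f_d$ and $\omega\in N$, we write $\gf{\omega}{f_1,\dots,f_d}\in H^d_x(N)$ for the \v{C}ech class of $\omega/(f_1\cdots f_d)$. These are the usual generalized fractions \cite[\S7]{Li84}. Every element of $H^d_x(N)$ is of this form, and the fraction vanishes if $\omega\in(f_1,\dots,f_d)N$. If $f'_i=\sum_j c_{ij}f_j$ is another system of parameters, then
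\begin{equation}\label{law}
\gf{\omega}{f_1,\dots,f_d}=\gf{\det(c_{ij})\,\omega}{f'_1,\dots,f'_d}.
\end{equation}

\begin{lemma}\label{tangent}
Suppose that $R$ is a quotient of a local ring $O$, and let $q\geq d$. Then $H^d_x(\Omega^{q-1}_O\otimes_OR)$ is generated as a group by the classes
\begin{equation}\label{tangentclass}
\gf{s\dlog u_1\wedge\dots\wedge\dlog u_{q-d}\wedge df_2\wedge\dots\wedge df_d}{f_1,\dots,f_d},
\end{equation}
where $s\in O$, $u_i\in O^\times$, and $f_1,\dots,f_d\in O$ map to a system of parameters of $R$.
\end{lemma}

\begin{proof}
For $1\leq j\leq d$ let $W_j$ be the subgroup generated by all classes
$$\gf{\omega\wedge df_{j+1}\wedge\dots\wedge df_d}{f_1,\dots,f_d},\qquad\omega\in\Omega_O^{q-1-d+j}.$$
Then $W_d$ is the whole group, and $W_1$ is generated by the classes (\ref{tangentclass}). We show that $W_j\subset W_{j-1}$ for $j\geq2$.

Write $\sigma=df_{j+1}\wedge\dots\wedge df_d$. Since $\omega$ has positive degree, we may assume that $\omega=\omega'\wedge da$. Put $g=f_j+af_1^2$ and
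$$\Psi(\omega',a)=\gf{\omega'\wedge dg\wedge\sigma}{f_1^3,f_2,\dots,g,\dots,f_d}\in W_{j-1},$$
with $g$ in the $j$-th place. We have $f_j^2=(f_j-af_1^2)g+a^2f_1\cdot f_1^3$, and modulo $f_1^3$
$$(f_j-af_1^2)\,dg\equiv f_j\,df_j+f_1^2f_j\,da+a\lambda,\qquad\text{where }\lambda=f_j\,d(f_1^2)-f_1^2\,df_j.$$
By (\ref{law}),
$$\Psi(\omega',a)-\Psi(\omega',0)=\gf{\omega'\wedge(f_1^2f_j\,da+a\lambda)\wedge\sigma}{f_1^3,f_2,\dots,f_j^2,\dots,f_d}.$$
Subtracting the same identity for $(a\omega',1)$ removes the term with $\lambda$. By (\ref{law}) again, what remains is $\gf{\omega'\wedge da\wedge\sigma}{f_1,\dots,f_d}$. So this class lies in $W_{j-1}$.
\end{proof}

\begin{lemma}\label{derivations}
Let $A$ be a complete noetherian local ring with residue field $k$ such that $\dim_k\Omega^1_k=\infty$. Let $B\subset A$ be a finitely generated subring and let $V$ be a noetherian $A$-algebra. Then there are $x_1,x_2,\ldots\in A$ and $B$-derivations $\partial_1,\partial_2,\ldots:A\to V$ with $\partial_j(x_l)=\delta_{jl}$.
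\end{lemma}

\begin{proof}
Write $A=P/\mathfrak{a}$ with $P=C[[T_1,\dots,T_s]]$, where $C=k$ in characteristic zero and $C$ is a Cohen ring of $k$ otherwise. Choose $x_1,x_2,\ldots\in C$ whose differentials are linearly independent in $\Omega^1_k$. There are derivations $D_j:C\to C$ with $D_j(x_l)=\delta_{jl}$. For a Cohen ring this holds because $C/p^n$ is formally smooth over $\Z/p^n$, so that lifts of a basis of $\Omega^1_k$ form a basis of $\Omega^1_{C/p^n}$ for every $n$. Extend $D_j$ coefficientwise to $P$ and compose with $P\to V$.

Let $b_1,\dots,b_m\in P$ consist of generators of $\mathfrak{a}$ and lifts of generators of $B$. The submodule of $V^m$ spanned by the vectors $(D_jb_1,\dots,D_jb_m)$ is spanned by those with $j\leq j_0$, for some $j_0$. For $j>j_0$ subtract from $D_j$ a $V$-linear combination of $D_1,\dots,D_{j_0}$ so that the result $\partial_j$ kills all $b_i$. Then $\partial_j$ descends to a $B$-derivation of $A$, and $\partial_j(x_l)=\delta_{jl}$ for $j,l>j_0$.
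\end{proof}

\section{Main theorem}\label{secmain}

\subsection{A single thickening}
Let $(A,I)$, $X$ and $Y$ be as in Theorem \ref{finite}, and let $x\in Y$ be a closed point. Let $g_1,\dots,g_r,f_2,\dots,f_d\in\O_{X,x}$ be elements whose images in $\O_{Y,x}$ define an elementary class, and put $f_1=g_1\cdots g_r$. We attach to them a class in $H^d(X,\K_q)$.

Choose an open neighbourhood $W\subset X$ of $x$ on which all these elements are defined. Let $T$ be the closure in $X$ of $V(f_1,\dots,f_d)\subset W$. The set $\{x\}$ is open and closed in $T\cap Y$. As $T$ is proper over a henselian pair, there is an open and closed subset $Z\subset T$ with $Z\cap Y=\{x\}$ \cite[Tag 0A0B]{Stacks}. Every non-empty closed subset of $X$ meets $Y$, so $Z\subset W$. After removing $T\setminus Z$ from $W$, we have $V(f_1,\dots,f_d)=Z$, and $Z$ is closed in $X$. The \v{C}ech class of $\{g_1,\dots,g_r,f_2,\dots,f_d\}$ then lies in
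$$H^d_Z(W,\K_q)=H^d_Z(X,\K_q).$$
We denote its image in $H^d(X,\K_q)$ by $[g_1,\dots,g_r\mid f_2,\dots,f_d]_X$ and call it a \emph{lifted class}. The choice of $W$ will play no role. Since \v{C}ech classes commute with pullback, a lifted class restricts on $Y$, and on every noetherian closed subscheme of $X$ with the same support, to the image of the corresponding elementary class at $x$.

\begin{proof}[Proof of Theorem \ref{finite}]
By (C2) and Proposition \ref{generation}, the group $H^d(Y,\K_q)$ is generated by the images of elementary classes at closed points $x$. Lifting their entries to $\O_{X,x}$, we see that it is generated by restrictions of lifted classes.
\end{proof}

\begin{example}\label{sharp}
Theorem \ref{finite} fails for all $1\leq q<d$. Let $X_1$ be an abelian variety of dimension $d$ over an infinite field $k$, and let $X=X_1\times_kk[[t]]$. The Gersten resolution \cite{Ke09} has length $q$, so $H^d(X,\K_q)=0$. On $X_2$, the coefficient of $dt$ in $\dlog$, taken modulo $t$, is a map $\K_q\to\Omega^{q-1}_{X_1/k}$. It sends $\{1+ts,u_2,\dots,u_q\}$ to $s\dlog u_2\wedge\dots\wedge\dlog u_q$, so it is surjective. Hence $H^d(X_2,\K_q)$ surjects onto $H^d(X_1,\Omega^{q-1}_{X_1/k})\neq0$.
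\end{example}

\subsection{Passage to the limit}
From now on $A$, $X$, $d$ and $q$ are as in Theorem \ref{main}. Put
$$G_n=H^d(X_n,\K_q),\qquad G=\varprojlim_nG_n,\qquad M=H^d(X,\Omega^{q-1}_X).$$
The maps $G_{n+1}\to G_n$ are surjective by (K1) and (C1). All fibers of $X\to\Spec A$ have dimension at most $d$, so $H^{d+1}(X,-)$ vanishes on quasi-coherent sheaves. Thus $H^d(X,-)$ is right exact on them, and
\begin{equation}\label{basechange}
H^d(X,E\otimes_A\F)=E\otimes_AH^d(X,\F)
\end{equation}
for every $A$-module $E$ and quasi-coherent $\F$. In particular $M/\m M=H^d(X_1,\Omega^{q-1}_X\otimes_Ak)$.

Let $l\leq n$ with $l\geq2(n+1-l)$. Lemma \ref{exp}, applied on $X_{n+1}$ to the ideals generated by $\m^{n+1-l}$ and $\m^l$, gives a map of sheaves
\begin{equation}\label{sheafrho}
\m^l\otimes_A\Omega^{q-1}_X\to\K_{q,X_{n+1}},\qquad a\otimes s\dlog u_2\wedge\dots\wedge\dlog u_q\mapsto\{1+as,u_2,\dots,u_q\}.
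\end{equation}
By (\ref{basechange}) it induces $\rho_{l,n}:\m^l\otimes_AM\to G_{n+1}$. For $n\geq2$ we write $\rho_n=\rho_{n,n}$.

\begin{lemma}\label{graded}
Let $n\geq2$.
\begin{enumerate}
\item The map $\rho_n$ factors through $\m^n/\m^{n+1}\otimes_kM/\m M$, and its image is the kernel of $G_{n+1}\to G_n$.
\item If $\mu\in M$ is killed by $\m^c$ and $n\geq3c+2$, then $\rho_n(a\otimes\mu)=0$ for all $a\in\m^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $l=n$ the map (\ref{sheafrho}) factors through $\m^n/\m^{n+1}\otimes_A\Omega^{q-1}_X$, which is a sheaf on $X_1$. It lands in the kernel $\mathcal{U}$ of the surjection $\K_{q,X_{n+1}}\to\K_{q,X_n}$. By (K2) it is onto $\mathcal{U}$ at all non-closed points. As $d\geq1$, it is onto on $H^d$ by (C1). Finally $H^d(X_1,\mathcal{U})$ surjects onto the kernel of $G_{n+1}\to G_n$.

(2) The map $\rho_{n-c,n}$ is defined, and $\rho_n$ is its composition with $\m^n\otimes M\to\m^{n-c}\otimes M$. The latter map kills $a\otimes\mu$.
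\end{proof}

\begin{proposition}\label{sufficient}
Under condition (a) or (b) of Theorem \ref{main}, every formal class is the restriction of a $\Z$-linear combination of lifted classes.
\end{proposition}

\begin{proof}
\emph{Step 1: finitely many generators.} Write $M[\m^c]$ for the submodule killed by $\m^c$. We claim that there are $c\geq0$ and $\omega_1,\dots,\omega_N\in M$ with
\begin{equation}\label{finitegen}
M=A\omega_1+\dots+A\omega_N+\m M+M[\m^c].
\end{equation}
Under (a), the exact sequences
$$\m/\m^2\otimes_k\O_{X_1}\to\Omega^1_X\otimes_Ak\to\Omega^1_{X_1}\to0,\qquad\Omega^1_k\otimes_k\O_{X_1}\to\Omega^1_{X_1}\to\Omega^1_{X_1/k}\to0$$
show that $\Omega^{q-1}_X\otimes_Ak$ is coherent. So $M/\m M$ is finite dimensional, and we can take $c=0$.

Under (b), note that the kernel of $\Omega^{q-1}_X\to\Omega^{q-1}_{X/A}$ has a finite filtration whose graded pieces are quotients of $\Omega^{q-1-i}_A\otimes_A\Omega^i_{X/A}$ with $i\leq q-2$. By (\ref{basechange}) and right exactness, the kernel of $M\to H^d(X,\Omega^{q-1}_{X/A})$ is killed by a power of $\m$. The target is finitely generated, and the claim follows.

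By (C2) and Lemma \ref{tangent}, each $\omega_i$ is modulo $\m M$ a sum of images of classes (\ref{tangentclass}). Enlarging $N$, we may assume that each $\omega_i$ is modulo $\m M$ the image of one such class, at a closed point $x_i\in X_1$ and with $O=\O_{X,x_i}$. Put $n_0=3c+2$. By Lemma \ref{graded} and (\ref{finitegen}), for $n\geq n_0$ we have
\begin{equation}\label{kernel}
\ker(G_{n+1}\to G_n)=\Big\{\sum_i\rho_n(b_i\otimes\omega_i)\ :\ b_1,\dots,b_N\in\m^n\Big\}.
\end{equation}

\emph{Step 2: a family of lifted classes.} Fix $i$, and let $s$, $u_1,\dots,u_{q-d}$, $f_1,\dots,f_d$ be the entries of the class (\ref{tangentclass}) representing $\omega_i$. For $a\in\m$ put
$$\phi_i(a)=[f_1+as,u_1,\dots,u_{q-d}\mid f_2,\dots,f_d]_X\in H^d(X,\K_q).$$
This is defined because $f_1+as$ and $f_1$ agree on $X_1$. The restriction of $\phi_i(a)$ to $X_n$ depends only on $a$ modulo $\m^n$.

Let $n\geq2$ and $b\in\m^n$. On $\Spec\O_{X_{n+1},x_i}$ the open sets $D(f_1)$, $D(f_1+as)$ and $D(f_1+(a+b)s)$ coincide. Since $ab$ vanishes there,
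$$\frac{f_1+(a+b)s}{f_1+as}=1+\frac{bs}{f_1}.$$
So $\phi_i(a+b)-\phi_i(a)$ restricts on $X_{n+1}$ to the image of the \v{C}ech class of
$$\{1+bs/f_1,u_1,\dots,u_{q-d},f_2,\dots,f_d\}.$$
This symbol is the image under (\ref{sheafrho}) of $b$ tensored with the section that defines (\ref{tangentclass}). By naturality of \v{C}ech classes,
\begin{equation}\label{derivative}
\big(\phi_i(a+b)-\phi_i(a)\big)\big|_{X_{n+1}}=\rho_n(b\otimes\omega_i)\qquad(a\in\m,\ b\in\m^n).
\end{equation}
Note that the right hand side does not depend on $a$.

\emph{Step 3: successive approximation.} Let $\xi=(\xi_n)\in G$. By the proof of Theorem \ref{finite} we may subtract a combination of lifted classes and assume that $\xi_{n_0}=0$. For $a=(a_1,\dots,a_N)\in\m^{\oplus N}$ put
$$\Phi(a)=\sum_i\big(\phi_i(a_i)-\phi_i(0)\big).$$
We construct $a^{(n)}\in\m^{\oplus N}$ for $n\geq n_0$ with $\Phi(a^{(n)})|_{X_n}=\xi_n$, starting from $a^{(n_0)}=0$. Given $a^{(n)}$, by (\ref{kernel}) there is $b\in(\m^n)^{\oplus N}$ with
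$$\xi_{n+1}-\Phi(a^{(n)})|_{X_{n+1}}=\sum_i\rho_n(b_i\otimes\omega_i).$$
By (\ref{derivative}) we can take $a^{(n+1)}=a^{(n)}+b$. As $A$ is complete, the sequence has a limit $a$ with $a\equiv a^{(n)}$ modulo $\m^n$. Then $\Phi(a)|_{X_n}=\xi_n$ for all $n$.
\end{proof}

\subsection{The converse}

\begin{proposition}\label{necessary}
If both conditions of Theorem \ref{main} fail, the image of $\res$ is meagre in $G$. In particular $\res$ is not surjective.
\end{proposition}

\begin{proof}
We attach to each formal class an infinite matrix. It will have finite rank for algebraizable classes, and infinite rank for most classes.

\emph{Step 1: choices.} Choose $i\leq q-2$ such that $L=H^d(X,\Omega^i_{X/A})$ does not have finite length, and put $e=q-i\geq2$. The support of $L$ contains a prime $\mathfrak{p}$ with $\dim A/\mathfrak{p}=1$. The normalization $V$ of $A/\mathfrak{p}$ is a complete discrete valuation ring, and $L\otimes_AV$ has positive rank. Hence there are an $A$-linear map $\tau:L\to V$ and an element of $L$ on which $\tau$ takes the value $1$. Lift this element to $\nu\in H^d(X,\Omega^i_X)$.

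Choose a finitely generated subring $B\subset A$ which contains a set of generators of $\m$, such that $X=X_B\times_BA$ for a $B$-scheme $X_B$ and $\nu$ comes from $H^d(X_B,\Omega^i_{X_B})$. One of these generators, say $t\in B\cap\m$, generates $\m V$. Let $x_j$ and $\partial_j:A\to V$ be as in Lemma \ref{derivations}.

\emph{Step 2: the matrix.} The product decomposition of $X$ gives
$$\Omega^1_{X/B}=\Omega^1_{X/A}\oplus(\O_X\otimes_A\Omega^1_{A/B}),$$
and hence a projection $\mathrm{pr}:\Omega^q_{X/B}\to\Omega^e_{A/B}\otimes_A\Omega^i_{X/A}$. Since $\m$ is generated by elements of $B$, we have $\Omega^q_{X_n/B}=\Omega^q_{X/B}\otimes_AA/\m^n$. All residue fields of $X$ are infinite, so $\dlog:\K_q\to\Omega^q$ is defined by (K2). Composing $\dlog$, $\mathrm{pr}$ and $\tau$, and using (\ref{basechange}), we obtain compatible homomorphisms
$$\delta:H^d(X,\K_q)\to\Omega^e_{A/B}\otimes_AV,\qquad\delta_n:G_n\to\Omega^e_{A/B}\otimes_AV/t^n.$$
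Evaluate $e$-forms on $(\partial_{j_1},\dots,\partial_{j_e})$ and pass to the limit over $n$. This attaches to $\xi\in G$ a matrix $\Delta(\xi)$ over $V$, with rows indexed by $j_1$ and columns indexed by $(j_2,\dots,j_e)$. Each entry is a continuous homomorphism $G\to V$. Let
$$G(m)=\{\xi\in G:\ \Delta(\xi)\text{ has rank at most }m\text{ over }\Frac V\}.$$
This set is closed, being defined by the vanishing of minors.

If $\xi=\res(\alpha)$, then $\Delta(\xi)$ is the matrix of $\delta(\alpha)$, which is a finite sum of forms $v\,da_1\wedge\dots\wedge da_e$. By expansion of the determinant, each of these has a matrix of rank at most $e$. So the image of $\res$ lies in $\bigcup_mG(m)$.

\emph{Step 3: classes of large rank.} Let $n\geq2$ and $m\geq1$. Put
$$\lambda=\sum_{l=0}^{m-1}x_{le+1}\,dx_{le+2}\wedge\dots\wedge dx_{le+e}\in\Omega^{e-1}_A,$$
so that $\lambda\wedge\nu\in M$. Choose $\zeta\in G$ with $\zeta_{n+1}=\rho_n(t^n\otimes\lambda\wedge\nu)$. Then $\zeta_n=0$. In $\Omega^q_{X_{n+1}/B}$ we have $dt=0$ and $t^{2n}=0$, so
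$$\dlog\{1+t^ns,u_2,\dots,u_q\}=t^n\,d(s\dlog u_2\wedge\dots\wedge\dlog u_q).$$
Therefore $\dlog\zeta_{n+1}=t^n(d\lambda\wedge\nu\pm\lambda\wedge d\nu)$. The class $d\nu$ comes from $(i+1)$-forms on $X_B$, so $\mathrm{pr}$ kills the second term. This gives $\delta_{n+1}(\zeta_{n+1})=t^n\,d\lambda$.

Consider the $m\times m$ submatrix of $\Delta(\zeta)$ with rows $le+1$ and columns $(le+2,\dots,le+e)$, for $0\leq l<m$. Since $e\geq2$, it is congruent to $t^n$ times the identity matrix modulo $t^{n+1}$. Its determinant is therefore non-zero, and $\zeta\notin G(m-1)$.

We have shown that no subgroup $\ker(G\to G_n)$ is contained in any $G(m)$. Since $G(m)-G(m)\subset G(2m)$, each $G(m)$ has empty interior. So the image of $\res$ is meagre. As $G$ is completely metrizable, Baire's theorem shows that the image is not all of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{sufficient} and \ref{necessary}. The image is always dense by Theorem \ref{finite}.
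\end{proof}

\begin{corollary}\label{image}
A formal class $\xi$ on $X$ is algebraizable if and only if there are a local homomorphism $A'\to A$ from a complete noetherian local ring with finitely generated residue field, and a proper $A'$-scheme $X'$ with $X=X'\times_{A'}A$, such that $\xi$ is the pullback of a formal class on $X'$.
\end{corollary}

\begin{proof}
The special fibers of $X'$ and $X$ have the same dimension, and $A'$ satisfies (a). So Theorem \ref{main} for $X'$ shows that the condition is sufficient. Conversely, $A$ is the filtered union of the local subrings $A_0$ which it dominates and which are essentially of finite type over $\Z$. By (K1), the scheme $X$ and any given class in $H^d(X,\K_q)$ descend to some $A_0$. Take for $A'$ the completion of $A_0$.
\end{proof}

\section{Relation with Chow groups and $K_0$}

In this section we deduce Corollaries \ref{chow} and \ref{K0}. For regular $X$, let $A^d(X,K^M_q)$ be the cohomology in degree $d$ of the Gersten complex
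$$\bigoplus_{y\in X^{(0)}}K^M_q(k(y))\to\bigoplus_{y\in X^{(1)}}K^M_{q-1}(k(y))\to\cdots.$$
Thus $A^d(X,K^M_d)=\CH^d(X)$.

\begin{lemma}\label{gersten}
Let $A$ be a complete discrete valuation ring and let $X$ be smooth and proper of relative dimension $d\geq1$. The natural map $H^d(X,\K_q)\to A^d(X,K^M_q)$ is surjective, and $\res$ factors through it.
\end{lemma}

\begin{proof}
In equal characteristic the map is bijective, since the Gersten conjecture holds \cite{Ke09,Ke10}. Suppose that $A$ has mixed characteristic $(0,p)$ and uniformizer $\pi$. Let $\mathcal{N}$ be the kernel of the map from $\K_q$ to the first term of the sheafified Gersten complex. It is supported on $X_1$, by the equal characteristic case. By \cite[Thm.~1.1]{Lu20}, the Gersten complex of a smooth scheme over an excellent discrete valuation ring is a resolution of $\K_q/\mathcal{N}$. We get an exact sequence
$$H^d(X,\mathcal{N})\to H^d(X,\K_q)\to A^d(X,K^M_q)\to0.$$
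We show that $\mathcal{N}\to\K_{q,X_n}$ vanishes at each generic point $\eta$ of $X_1$. By (C1) this implies that $H^d(X,\mathcal{N})\to G_n$ is zero, as required.

Let $V$ be the completion of $\O_{X,\eta}$, with residue field $\kappa$, and let $\alpha\in K^M_q(V)$ be the image of an element of $\mathcal{N}_\eta$. Then $\alpha$ vanishes in $K^M_q(\Frac V)$, and by specialization also in $K^M_q(\kappa)$. The map $K^M_q(V)/p^n\to K^M_q(\Frac V)/p^n$ is injective by \cite[Thm.~4.1]{LM23}, so $\alpha=p^n\beta$ for some $\beta$. The group $K^M_q(\kappa)$ has no $p$-torsion \cite{Iz91}, so $\beta$ vanishes in it. By (K2), the image of $\beta$ in $K^M_q(V/\pi^n)$ is a sum of symbols with an entry in $1+\pi V/\pi^n$. This group of units is killed by $p^n$. Hence $\alpha$ vanishes in $K^M_q(V/\pi^n)=K^M_q(\O_{X_n,\eta})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chow}]
Apply Lemma \ref{gersten} and Theorem \ref{main} with $q=d$. Condition (b) says that $H^d(X_K,\Omega^i_{X_K/K})=0$ for $i\leq d-2$. By Serre duality this means that $H^0(X_K,\Omega^j_{X_K/K})=0$ for $j\geq2$.
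\end{proof}

\begin{proof}[Proof of Corollary \ref{K0}]
Take $d=q=2$. For a noetherian scheme $T$ of finite dimension, let $SK_0(T)$ be the kernel of the surjection
$$(\mathrm{rank},\det):K_0(T)\to H^0(T,\Z)\times\Pic(T).$$
The group $H^0(X,\Z)\times\Pic(X)$ is the inverse limit of the corresponding groups for the $X_n$ \cite[\S5.1]{EGA3}. So $K_0(X)\to\varprojlim K_0(X_n)$ is surjective if and only if $SK_0(X)\to\varprojlim SK_0(X_n)$ is.

Non-connective K-theory is a Zariski sheaf of spectra $\mathbb{K}$ on $T$ \cite[\S10]{TT90}. Its homotopy sheaves in degrees $0$, $1$ and $2$ are $\Z$, $\O^\times$ and $\K_2$. The groups $\pi_0$ and $\pi_1$ of $R\Gamma(T,\tau_{\leq1}\mathbb{K})$ are $H^0(T,\Z)\times\Pic(T)$ and $H^0(T,\O^\times)$, and $K_1(T)$ surjects onto the latter. Hence $SK_0(T)=\pi_0R\Gamma(T,\tau_{\geq2}\mathbb{K})$. The map $\tau_{\geq2}\mathbb{K}\to\K_2[2]$ induces a natural homomorphism
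$$c_T:SK_0(T)\to H^2(T,\K_2),$$
which is bijective if $\dim T\leq2$, by (C1). Thus $\varprojlim SK_0(X_n)=G$, and the map $SK_0(X)\to G$ is $\res\circ c_X$. If it is surjective, then so is $\res$, and Theorem \ref{main} gives one of the two stated conditions.

For the converse, by Proposition \ref{sufficient} it suffices to show that every lifted class $[f_1\mid f_2]_X$ lies in the image of $c_X$. Let $W$ and $Z$ be as in its construction, and let $U=D(f_1f_2)\subset W$. The symbol $\{f_1,f_2\}$ lies in $K_2(U)=\pi_2R\Gamma(U,\tau_{\geq2}\mathbb{K})$. The iterated boundary map for $V(f_1)$ and $V(f_2)$ sends it to an element of
$$\pi_0R\Gamma_Z(W,\tau_{\geq2}\mathbb{K})=\pi_0R\Gamma_Z(X,\tau_{\geq2}\mathbb{K}).$$
Boundary maps are natural in the sheaf, so $c_X$ sends the image of this element in $SK_0(X)$ to $\pm[f_1\mid f_2]_X$.
\end{proof}

\begin{thebibliography}{BEK14b}

\bibitem[BEK14a]{BEK14a} S.~Bloch, H.~Esnault, M.~Kerz, \emph{$p$-adic deformation of algebraic cycle classes}, Invent. Math. 195 (2014), 673--722.

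\bibitem[BEK14b]{BEK14b} S.~Bloch, H.~Esnault, M.~Kerz, \emph{Deformation of algebraic cycle classes in characteristic zero}, Algebr. Geom. 1 (2014), 290--310.

\bibitem[EGA3]{EGA3} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem[GG05]{GG05} M.~Green, P.~Griffiths, \emph{On the tangent space to the space of algebraic cycles on a smooth algebraic variety}, Ann. of Math. Stud. 157, Princeton, 2005.

\bibitem[Ha66]{Ha66} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Iz91]{Iz91} O.~Izhboldin, \emph{On $p$-torsion in $K^M_*$ for fields of characteristic $p$}, Adv. Soviet Math. 4 (1991), 129--144.

\bibitem[KS86]{KS86} K.~Kato, S.~Saito, \emph{Global class field theory of arithmetic schemes}, Contemp. Math. 55 (1986), 255--331.

\bibitem[Ke09]{Ke09} M.~Kerz, \emph{The Gersten conjecture for Milnor K-theory}, Invent. Math. 175 (2009), 1--33.

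\bibitem[Ke10]{Ke10} M.~Kerz, \emph{Milnor K-theory of local rings with finite residue fields}, J. Algebraic Geom. 19 (2010), 173--191.

\bibitem[KEW16]{KEW16} M.~Kerz, H.~Esnault, O.~Wittenberg, \emph{A restriction isomorphism for cycles of relative dimension zero}, Camb. J. Math. 4 (2016), 163--196.

\bibitem[Li84]{Li84} J.~Lipman, \emph{Dualizing sheaves, differentials and residues on algebraic varieties}, Ast\'erisque 117 (1984).

\bibitem[Lu17]{Lu17} M.~L\"uders, \emph{Algebraization for zero-cycles and the $p$-adic cycle class map}, arXiv:1709.05622.

\bibitem[Lu18]{Lu18} M.~L\"uders, \emph{Deformation theory of the Chow group of zero-cycles}, arXiv:1810.01347.

\bibitem[Lu20]{Lu20} M.~L\"uders, \emph{On the relative Gersten conjecture for Milnor K-theory in the smooth case}, arXiv:2010.02622.

\bibitem[LM23]{LM23} M.~L\"uders, M.~Morrow, \emph{Milnor K-theory of $p$-adic rings}, J. reine angew. Math. 796 (2023); arXiv:2101.01092.

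\bibitem[SS14]{SS14} S.~Saito, K.~Sato, \emph{Zero-cycles on varieties over $p$-adic fields and Brauer groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 505--537.

\bibitem[St]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[TT90]{TT90} R.~Thomason, T.~Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem[We13]{We13} C.~Weibel, \emph{The K-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
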